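\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\ga{\gamma}
\newcommand\om{\omega}
\newcommand\ep{\epsilon}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\frk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\sM{\mathsf M}
\newcommand\sL{\mathsf L}
\newcommand\CH{\mathcal H}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

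\begin{document}
\title[Multiplicity one for the Dirac series]{A short proof of the
multiplicity-one theorem for the Dirac series of complex classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch, Dong and Wong proved that an irreducible unitary representation of
a complex classical or Spin group with nonzero Dirac cohomology has exactly
one spin-lowest $K$-type, of multiplicity one, and that it is induced from a
unipotent representation. We give a short proof of both statements which
assumes no knowledge of the unitary dual or of the $K$-spectra of unipotent
representations. One inequality, obtained by tensoring with a finite
dimensional module, forces the representation to have a BGG resolution by
principal series. Only the last term of the resolution has Dirac cohomology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

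Parthasarathy used the Dirac operator to construct the discrete series
\cite{P1}, and the positivity of its square has since become a standard test
for unitarity \cite{P2}. The unitary representations for which the test is
sharp are those with nonzero Dirac cohomology in the sense of Vogan
\cite{V2}. For the complex classical groups they were determined by Barbasch,
Dong and Wong \cite{BDW}. Our purpose is to reach their two main theorems by
a shorter route.

Let $G$ be a connected complex reductive group, regarded as a real group,
with maximal compact subgroup $K$ and Cartan decomposition
$\fg=\frk_0\oplus\fp_0$. Choose an orthonormal basis $Z_i$ of $\fp_0$ and a
spin module $S$ for the Clifford algebra of $\fp_0$. If $\pi$ is a
Harish-Chandra module, the \textbf{Dirac operator} $D=\sum Z_i\otimes Z_i$
acts on $\pi\otimes S$ and commutes with the spin double cover
$\widetilde K$ of $K$. The \textbf{Dirac cohomology} of $\pi$ is
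\[
H_D(\pi)=\Ker D/(\Ker D\cap\im D).
\]
Let $H=TA$ be a Cartan subgroup, with $T$ a maximal torus of $K$, and let
$\rho$ be the half sum of the positive roots of $K$. We write $V_\xi$ for the
$\widetilde K$-type with extremal weight $\xi$, and $\{\xi\}$ for the
dominant conjugate of $\xi$. The basic constraint on $H_D(\pi)$ is due to
Huang and Pand\v zi\'c.

\begin{theorem}[\cite{HP}, Theorem 2.3]\label{thm:HP}
If $\pi$ is irreducible and $H_D(\pi)$ contains the $\widetilde K$-type of
highest weight $\tau$, then $\tau+\rho$, extended by zero on the Lie algebra
of $A$, represents the infinitesimal character of $\pi$.
\end{theorem}

\subsection{Dirac series}\label{sec:list}
The \textbf{Dirac series} $\widehat G^d$ is the part of the unitary dual
$\widehat G$ on which $H_D\ne0$. Irreducible modules are written
$J(\la,\ka)$, where $\mu=\la+\ka$ is an extremal weight of the lowest
$K$-type and $\nu=\la-\ka$ is the continuous parameter
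(Section \ref{sec:irr}). Theorem \ref{thm:HP} confines the Dirac series to
parameters with $2\la$ regular and integral. Barbasch and Pand\v zi\'c
predicted which of these occur.

\begin{conjecture}[\cite{BP}, Conjecture 1.1]\label{conj:ind}
Let $G$ be simple, and let $\pi=J(\la,\ka)\in\widehat G$ with $2\la$ regular
and integral. Then $H_D(\pi)\ne0$ if and only if
$\pi=\Ind_M^G(\chi\otimes\pi_u)$ for a Levi subgroup $M$, a unitary character
$\chi$ of $M$, and a unipotent representation $\pi_u$ of $M$ with
$H_D(\pi_u)\ne0$.
\end{conjecture}

Here $\Ind$ is normalized parabolic induction. The only unipotent
representations we shall meet are the trivial one and those below, which are
the ones in \cite[Theorem 3.1]{BDW}. They are extended trivially to the
general linear factors of $M$. In the list $\delta$ is $0$ or $1$.
\begin{description}
\item[Type $B$] $\la=(\frac12,\frac32,\dots,p-\frac12;\,1,\dots,q)$ and
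$\mu=0$, with $1\le q\le p$.
\item[Type $C$] $\la=(\frac12,\frac32,\dots,p-\frac12)$ and
$\mu=(\delta,0,\dots,0)$. These are the two halves of the oscillator
representation.
\item[Type $D$] $\la=(\frac12,\frac32,\dots,p-\frac12;\,0,\dots,q-1)$ and
$\mu=(\delta,0,\dots,0)$, with $1\le p\le q$.
\end{description}

By a \emph{classical group} we mean $SL(n,\bC)$, $Sp(2n,\bC)$, $SO(n,\bC)$ or
$Spin(n,\bC)$. The case of $GL(n,\bC)$ reduces to that of $SL(n,\bC)$ by
restriction.

\begin{theorem}[\cite{BDW}]\label{thm:ind}
Conjecture \ref{conj:ind} is true for the classical groups.
\end{theorem}

\subsection{Spin-lowest $K$-types}
The \textbf{spin norm} of the $K$-type of highest weight $\eta$ is
$\|\{\eta-\rho\}+\rho\|$, and the $K$-types of $\pi$ on which it is smallest
are called \textbf{spin-lowest} \cite{D1}. For a member of the Dirac series,
these are the $K$-types from which $H_D(\pi)$ is built.

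\begin{conjecture}[\cite{BP}, Conjecture 4.1, and J.-S.~Huang]
\label{conj:one}
If $G$ is simple, each $\pi\in\widehat G^d$ has exactly one spin-lowest
$K$-type, and its multiplicity in $\pi$ is one.
\end{conjecture}

The multiplicity-one theorem of \cite{BDW} is the first assertion below. Our
proof yields the second along with it.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj:one} is true for the classical groups. More precisely,
if $\pi=J(\la,\ka)$ is unitary and $2\la$ is regular and integral, then
\[
[\pi\otimes V_\rho:V_{\{2\la\}-\rho}]=
\begin{cases}1&\text{if $\nu$ is in the root lattice},\\
0&\text{otherwise}.\end{cases}
\]
\end{theorem}

The proof in \cite{BDW} first rederives the relevant part of the unitary dual
\cite{B,V1}. This is done type by type, with bottom layer $K$-types,
intertwining operators and deformations of Hermitian forms. It then minimizes
the spin norm over the $K$-spectrum of each unipotent representation, and
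carries the result through parabolic induction. The exceptional groups are
treated, with computer calculations, in \cite{DD,D2,DW,BW}.

We replace these steps by two observations, valid in every type. First, if
$\pi$ is unitary and $F$ is holomorphic and finite dimensional, the Hermitian
part of the left Casimir operator on $F\otimes\pi$ depends only on the action
of $K$. This bounds its eigenvalues (Theorem \ref{thm:ineq}). For classical
groups the bound forces a member of the Dirac series to have a BGG
resolution. Second, differentiating the formula for $D^2$ in the parameter
shows that a principal series with real $\nu\neq0$ has no Dirac cohomology.
The multiplicity in Theorem \ref{thm:main} thereby becomes that of an
extremal weight in a tensor product, which is one.

The first observation is modelled on the Casimir and Dirac inequalities; we
do not know an earlier source for it. The shape of the parameters which we
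deduce from it is known from \cite{B,V1,BDW}. BGG resolutions at nonintegral
weights, and their transfer to complex groups, go back to Gabber and Joseph
\cite{GJ}. Huang and Wong \cite{HW} used BGG resolutions to compute Dirac
cohomology for Cherednik algebras. The second observation is akin to Chan's
vanishing theorem for graded Hecke algebras \cite{C}, and to the computation
of twisted Dirac indices of standard modules in \cite{BPT}.

\smallskip
Section \ref{sec:prelim} states the general results we rely on. Section
\ref{sec:ineq} proves the inequality, and Section \ref{sec:classical} applies
it to the classical groups. Section \ref{sec:vanish} computes Dirac
cohomology from the resolution. The two theorems are proved in Section
\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is semisimple and simply connected, of rank $l$;
representations of $SO(n,\bC)$ are pulled back to $Spin(n,\bC)$. Let
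$\Delta$, $W$, $Q$ and $\Lambda$ be the root system, Weyl group, root lattice
and weight lattice of $(\fg,\fh)$. An element of $\fh^*$ is \emph{real} if it
lies in the real span of $\Delta$.

Identify the complexification of $\fg$ with $\fg\oplus\fg$ so that $\frk_0$
is embedded diagonally, and write $x^L$ and $x^R$ for the two actions of
$x\in\fg$. On a holomorphic representation $x^R=0$. On a unitary one
\begin{equation}\label{eq:adjoint}
(x^L)^*=-x^R\qquad(x\in\frk_0).
\end{equation}

\subsection{Irreducible modules}\label{sec:irr}
For $\la,\ka\in\fh^*$ with $\la+\ka\in\Lambda$, put
\[
\mu=\la+\ka,\qquad \nu=\la-\ka .
\]
Let $X(\la,\ka)$ be the principal series induced from the character of $H$
with weight $\mu$ on $T$ and $\nu$ on $A$. Its infinitesimal character is
$(\la,\ka)$, and its composition factors do not depend on the Borel subgroup
containing $H$ which is used to form it. It contains $V_\mu$ once, and
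$J(\la,\ka)$ is the composition factor containing $V_\mu$. (In \cite{BDW}
this module is written $J(\la,-\ka)$.)

\begin{theorem}[\cite{PRV}, \cite{Zh}]\label{thm:Zh}
The $J(\la,\ka)$ exhaust the irreducible Harish-Chandra modules, and the only
isomorphisms among them are $J(\la,\ka)\cong J(w\la,w\ka)$ for $w\in W$. For
real $\la$ and $\ka$, the module $J(\la,\ka)$ has a nondegenerate invariant
Hermitian form if and only if some $s\in W$ interchanges $\la$ and $\ka$.
\end{theorem}

\subsection{Highest weight modules and resolutions}\label{sec:O}
Let $\ka$ be real and regular. Whenever highest weight modules are in use,
the \emph{positive} roots are those with $\ip\ka\ga<0$. Write $\sM(\xi)$,
$\sM(\xi)^\vee$ and $\sL(\xi)$ for the Verma, dual Verma and simple modules
whose highest weight is $\xi$ minus half the sum of these roots.

\begin{theorem}[\cite{BG}; see also \cite{J}, Kapitel 6]\label{thm:BG}
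On modules $Y$ in category $\mathcal O$ with weights in $-\ka+\Lambda$, the
functor taking $Y$ to the $K$-finite part of $\Hom_\bC(\sM(-\ka),Y)$ is
exact, and commutes with tensoring by finite dimensional holomorphic
representations. It takes $\sL(\la)$ to $J(\la,\ka)$, and $\sM(\la)^\vee$ to
$X(\la,\ka)$ formed with a suitable Borel subgroup.
\end{theorem}

A root $\ga$ is \emph{integral} if $\ip\la{\ga^\vee}\in\bZ$. The integral
roots form a root system $\Delta(\la)$, with Weyl group
$W(\la)=\{w\in W: w\la-\la\in Q\}$; see \cite[\S3.4]{H}.

\begin{definition}\label{def:adapted}
For real regular $\la$ and $\ka$, put
\[
N=\{\ga\in\Delta(\la):\ \ip\la\ga>0>\ip\ka\ga\}.
\]
The pair $(\la,\ka)$ is \textbf{adapted} to a Levi subgroup $M\supset H$ if
$N$ is the set of all integral roots $\ga$ of $M$ with $\ip\la\ga>0$.
\end{definition}

\begin{proposition}[cf.\ \cite{GJ}]\label{prop:BGG}
Suppose $(\la,\ka)$ is adapted to $M$. Let $W'$ be the Weyl group with
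positive system $N$, and let $w'$ be its longest element, of length $m$.
\begin{itemize}
\item[(a)] There is an exact sequence
\[
0\to J(\la,\ka)\to X^0\to\dots\to X^m\to0,\qquad
X^i=\bigoplus_{w\in W',\ \ell(w)=i}X(w\la,\ka).
\]
\item[(b)] $J(\la,\ka)=\Ind_M^G J_M(\la,\ka)$.
\item[(c)] If $\ka\in W\la$ and $\nu\in Q$, then $w'\la=\ka$.
\end{itemize}
\end{proposition}

\begin{proof}
The set $N$ consists of the positive integral roots of $M$. If $\ga\in N$ is
a sum of two positive integral roots, one of them is positive on $\la$ and so
lies in $N$. The other is then a root of $M$, and lies in $N$ too. Hence $N$
is the set of positive roots of $\Delta(\la)$ spanned by a set $I$ of its
simple roots. It follows that $w'\la$ is negative on all positive integral
roots. So is $\ka$, and this gives (c).

Suppose first that $\la$ is integral. The generalized Verma module attached
to $I$ with quotient $\sL(\la)$ is then simple, because $\la$ is negative on
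the roots of the nilradical \cite[\S9.12]{H}. Inducing the classical BGG
resolution \cite[Chapter 6]{H} from the Levi subalgebra, we obtain a
resolution of $\sL(\la)$ whose $i$th term is the sum of the $\sM(w\la)$ with
$w\in W'$ of length $i$. The same resolution exists for general $\la$.
Indeed, by \cite[Theorem 11]{So} the block of $\sL(\la)$ is equivalent to a
regular integral block for the root system $\Delta(\la)$, and the equivalence
respects the labelling of Verma and simple modules by $W(\la)$. Dualizing and
applying Theorem \ref{thm:BG} gives (a).

Thus $J(\la,\ka)=\sum_{w\in W'}(-1)^{\ell(w)}X(w\la,\ka)$ in the Grothendieck
group. The same formula holds for $M$, whose center plays no role in the
argument. Now (b) follows by induction in stages.
\end{proof}

\subsection{Unitary modules with Dirac cohomology}
As a $K$-module, $S$ is a sum of $2^{[l/2]}$ copies of $V_\rho$
\cite[Lemma 2.2]{BP}. Let $\la,\ka$ be real and let $X$ be a subquotient of
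$X(\la,\ka)$. Parthasarathy's formula \cite{P1} says that on the isotypic
part of $X\otimes S$ of highest weight $\tau$,
\begin{equation}\label{eq:Dsquare}
D^2=\|\tau+\rho\|^2-\|\mu\|^2-\|\nu\|^2
=\|\tau+\rho\|^2-2\|\la\|^2-2\|\ka\|^2 .
\end{equation}
For unitary $X$ the operator $D$ is self-adjoint, so $D^2\ge0$ and
$H_D(X)=\Ker D^2$. We record the standard consequences (cf.\ \cite{BP,D1}).

\begin{lemma}\label{lem:dirac}
Let $\pi=J(\la,\ka)$ be unitary.
\begin{itemize}
\item[(a)] If $H_D(\pi)\ne0$, then
\begin{equation}\label{eq:H}
2\la\text{ is regular and integral},\qquad \nu\in Q .
\end{equation}
This also holds with a Levi subgroup in place of $G$.
\item[(b)] Suppose $2\la$ is regular and integral, and put
$\tau=\{2\la\}-\rho$. Then $H_D(\pi)$ is the $V_\tau$-isotypic part of
$\pi\otimes S$. If it is nonzero, a $K$-type $V_\eta$ of $\pi$ is spin-lowest
exactly when $V_\eta\otimes V_\rho$ contains $V_\tau$.
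\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ be a highest weight in $H_D(\pi)$. By Theorem \ref{thm:HP},
$2\la$ is conjugate to $\tau+\rho$. The weights of $\pi\otimes S$ lie in
$\mu-\rho+Q$, so $2\la\in\mu+Q$. As $\nu=2\la-\mu$, this proves (a).

In (b) we have $\|\ka\|=\|\la\|$ by Theorem \ref{thm:Zh}, so the first claim
follows from Theorem \ref{thm:HP} and \eqref{eq:Dsquare}. By \cite{PRV}, the
spin norm of $V_\eta$ is the least value of $\|\tau'+\rho\|$ over the highest
weights $\tau'$ in $V_\eta\otimes V_\rho$. For a $K$-type of $\pi$ it is at
least $\|2\la\|$, since $D^2\ge0$. Equality holds exactly when
$V_\eta\otimes S$ meets $\Ker D^2$.
\end{proof}

\section{A Necessary Condition for Unitarity}\label{sec:ineq}

In this section $\la$ and $\ka$ are real and regular.

\begin{theorem}\label{thm:ineq}
Let $\pi=J(\la,\ka)$ be unitary. If $\om\in\Lambda$ satisfies
$\ip{\la-\om}\ga>0$ for all $\ga\in N$, then
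\begin{equation}\label{eq:ineq}
\|\la\|^2-\|\la-\om\|^2\le\max_{w\in W}\ip{\mu-\om}{w\om}.
\end{equation}
\end{theorem}

Let $F$ be the holomorphic representation with extremal weight $-\om$. The
hypothesis on $\om$ is used only through the next lemma.

\begin{lemma}\label{lem:translate}
If $\ip{\la-\om}\ga>0$ for all $\ga\in N$, then $J(\la-\om,\ka)$ is a
subquotient of $F\otimes J(\la,\ka)$.
\end{lemma}

\begin{proof}
We first claim that if $\sL(\xi)$ is a composition factor of $\sM(\la)$, then
$\la-\xi$ is a nonnegative combination of $N$. Let $\la_0\in W(\la)\la$ be
negative on the positive integral roots. Then $\la=x\la_0$ and $\xi=y\la_0$,
with $y\le x$ in the Bruhat order of $W(\la)$ \cite[\S\S5.1--5.2]{H}. Let
$N_x$ be the set of positive integral roots which are positive on $x\la_0$,
so that $N=N_x$. We use induction on $\ell(x)$, the case $x=1$ being trivial.
Choose $\alpha\in N_x$ simple in $\Delta(\la)$, with reflection $t$, and let
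$y'$ be the longer of $y$ and $ty$. Then $ty'\le tx<x$ and
$tN_{tx}\subset N_x$. Applying $t$ to the induction hypothesis shows that
$x\la_0-y'\la_0$ is a nonnegative combination of $N_x$. Since
$y'\la_0-y\la_0$ is a nonnegative multiple of $\alpha$, the claim follows.

Put $\zeta=\la-\om$. For any $\xi$, the dimension of
$\Hom(\sM(\zeta),F\otimes\sM(\xi)^\vee)$ is the multiplicity of the weight
$\zeta-\xi$ in $F$ \cite[\S\S3.6--3.7]{H}. For $\xi=\la$ it is nonzero. Hence
$\Hom(\sM(\zeta),F\otimes\sL(\xi))\ne0$ for some composition factor
$\sL(\xi)$ of $\sM(\la)^\vee$. As $\sL(\xi)\subset\sM(\xi)^\vee$, the weight
$\zeta-\xi$ occurs in $F$, and so $\|\zeta-\xi\|\le\|\om\|=\|\zeta-\la\|$.
Since $\|\xi\|=\|\la\|$, this says that $\ip\zeta{\la-\xi}\le0$. By the claim
and the hypothesis, $\xi=\la$. So $\sL(\zeta)$ is a subquotient of
$F\otimes\sL(\la)$, and Theorem \ref{thm:BG} completes the proof.
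\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Take a basis $x_i$ of $\frk_0$ with $\ip{x_i}{x_j}=-\delta_{ij}$. The Casimir
element $-\sum x_i^2$ acts on $V_\xi$ by
$c(\xi)=\|\{\xi\}+\rho\|^2-\|\rho\|^2$. Consider the $K$-equivariant
operators
\[
\Omega^L=-\sum_i x_i\otimes x_i^L,\qquad \Omega^R=-\sum_i x_i\otimes x_i^R
\]
on $F\otimes\pi$. Give $F$ a $K$-invariant inner product. By
\eqref{eq:adjoint}, $\Omega^R$ is the adjoint of $\Omega^L$.

The left Casimir element acts on $F\otimes\pi$ as
$c(\om)+\|\la\|^2-\|\rho\|^2+2\Omega^L$. So on a subquotient $J(\zeta,\ka)$,
\begin{equation}\label{eq:left}
2\Omega^L=\|\zeta\|^2-\|\la\|^2-c(\om).
\end{equation}
In the same way, the Casimir element of $K$ shows that on a copy of
$V_\sigma$ in $F\otimes V_\eta\subset F\otimes\pi$,
\begin{equation}\label{eq:diag}
2(\Omega^L+\Omega^R)=c(\sigma)-c(\om)-c(\eta).
\end{equation}
Here $V_\eta$ occurs in $V_\sigma\otimes V_\om$, so
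$c(\eta)\le c(\{\sigma\}+\{\om\})=c(\sigma)+c(\om)+2\ip{\{\sigma\}}{\{\om\}}$.
Therefore $\Omega^L+\Omega^R\ge-c(\om)-\ip{\{\sigma\}}{\{\om\}}$ on the
$V_\sigma$-isotypic part of $F\otimes\pi$.

Take $\sigma=\mu-\om$. Then $V_\sigma$ occurs in $J(\la-\om,\ka)$. By Lemma
\ref{lem:translate}, $2\Omega^L$ has a unit eigenvector $v$ in this finite
dimensional isotypic part, with eigenvalue \eqref{eq:left} for
$\zeta=\la-\om$. The eigenvalue is real, so
\[
\|\la-\om\|^2-\|\la\|^2-c(\om)=\ip{(\Omega^L+\Omega^R)v}v
\ge-c(\om)-\ip{\{\sigma\}}{\{\om\}}.
\]
This is \eqref{eq:ineq}.
\end{proof}

The left side of \eqref{eq:ineq} is $\ip\nu\om+\ip{\mu-\om}\om$, and
$\ip\ka\ga<0$ means $\ip\mu\ga<\ip\la\ga$. So the theorem can be restated as
follows.

\begin{corollary}\label{cor:root}
Let $J(\la,\ka)$ be unitary, let $\om\in\Lambda$, and put
$E(\om)=\max_w\ip{\mu-\om}{w\om-\om}$. If $\ip\nu\om>E(\om)$, there is an
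integral root $\ga$ with
\begin{equation}\label{eq:root}
\max\big(0,\ip\mu{\ga^\vee}\big)<\ip\la{\ga^\vee}\le\ip\om{\ga^\vee}.
\end{equation}
\end{corollary}

\section{Unitary Parameters of the Classical Groups}\label{sec:classical}

\begin{theorem}\label{thm:shape}
Let $G$ be classical, and let $J(\la,\ka)$ be unitary and satisfy
\eqref{eq:H}. Then $(\la,\ka)$ is adapted to a Levi subgroup $M$ with the
following properties, in suitable standard coordinates. On each factor
$\mathfrak{gl}(k)$ of its Lie algebra, $\mu$ is constant and
$\nu=(k-1,k-3,\dots,1-k)$. On the factor $\fg'$ of type $B$, $C$ or $D$, if
there is one, $\mu=(\delta,0,\dots,0)$ with $\delta\in\{0,1\}$, and
\begin{equation}\label{eq:core}
\la=\begin{cases}
(\frac12,\dots,p-\frac12;\,1,\dots,q)&\text{in types $B$ and $C$},\\
(\frac12,\dots,p-\frac12;\,0,\dots,q-1),\quad q\ge1,&\text{in type $D$}.
\end{cases}
\end{equation}
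If $\delta=1$, then $p\ge2$ and the type is $C$ or $D$.
\end{theorem}

We use the usual orthonormal basis $e_i$. In type $A$ the coordinates of
$\la$ and $\ka$ sum to zero. Those of $\om$ need not, since Corollary
\ref{cor:root} is unchanged when a multiple of $\sum e_i$ is added to $\om$.
Put $Z=\emptyset$ in type $A$, and $Z=\{i:\mu_i=0\}$ in the other types.
Outside type $A$, replace some of the $e_i$ by their negatives so that
$\mu_i\ge0$ for all $i$ and $\la_i\ge0$ for $i\in Z$.

The numbers $\nu_i$ and $\mu_i-\mu_j$ are integers. In particular, if
$Z\ne\emptyset$ then all $\mu_i$ and $2\la_i$ are integers. Call
$\{i\notin Z:\mu_i=r\}$ the \emph{level} $r$. The element $s$ of Theorem
\ref{thm:Zh} fixes $\mu$, so it permutes the $e_i$ of each level, and it
sends $\nu$ to $-\nu$. As $\la$ is regular, we conclude that
\begin{equation}\label{eq:sym}
\text{on each level the $\nu_i$ are distinct and symmetric about $0$.}
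\end{equation}

\subsection{Absence of gaps}

\begin{lemma}\label{lem:gaps}\
\begin{itemize}
\item[(a)] If $i\notin Z$ and $\nu_i\ge2$, there is a $j$ with $\mu_j=\mu_i$
and $\la_j=\la_i-1$.
\item[(b)] If $i\in Z$ and $\la_i>1$, there is either a $j$ as in
\textup{(a)}, or a $j$ with $\mu_j=1$ and $\la_i+\la_j=2$.
\item[(c)] If $Z\ne\emptyset$, then some $i\in Z$ has $\la_i=\frac12$ in type
$B$, and $\la_i=0$ in type $D$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), put
\[
r=\mu_i,\qquad \om=e_i+\sum_{\mu_j>r}e_j,\qquad \sigma=\mu-\om .
\]
By \eqref{eq:sym}, $\ip\nu\om=\nu_i$. We have $\sigma_i=r-1$. The other
coordinates of $\sigma$ are at least $r$ on the support of $\om$, and at most
$r$ off it. Outside type $A$ they are nonnegative. Hence
\[
E(\om)\le 1\ \text{ in type $A$},\qquad
E(\om)\le\max(r,|r-1|)-(r-1)\ \text{ otherwise}.
\]
The last expression is $1$ for $r\ge\frac12$ and $2$ for $r=0$. So
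$\nu_i>E(\om)$ in both (a) and (b), and there is an integral root $\ga$
satisfying \eqref{eq:root}. In particular $\ip\sigma\ga<0<\ip\om\ga$. This
leaves three possibilities. The last two arise only outside type $A$, where
either hypothesis gives $\la_i=(r+\nu_i)/2>1$.
\begin{itemize}
\item $\ga=e_i-e_j$ with $\mu_j=r$. Then \eqref{eq:root} gives
$\la_j=\la_i-1$.
\item $\ga$ is a positive multiple of $e_i$. Then \eqref{eq:root} gives
$\la_i\le1$, which is false.
\item $\ga=e_i+e_j$ with $j\ne i$ and $0\le\sigma_j<1-r$. As
$\sigma_j\in r+\bZ$, this forces $r=\sigma_j=0$, so we are in case (b) and
$\mu_j$ is $0$ or $1$. If $\mu_j=0$, then \eqref{eq:root} gives
$\la_i+\la_j=1$, which contradicts $\la_j\ge0$. If $\mu_j=1$, it gives
$\la_i+\la_j=2$.
\end{itemize}

For (c), take $\om=(\frac12,\dots,\frac12)$. Then $E(\om)\le|Z|/2$, and
$\ip\nu\om=\sum_{i\in Z}\la_i$ by \eqref{eq:sym}. Suppose (c) fails. In type
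$B$ the $\la_i$ with $i\in Z$ are then at least $1$. In type $D$ they are
distinct and at least $\frac12$, and their sum is an integer because
$\nu\in Q$. In both types $\ip\nu\om>|Z|/2$. The root in \eqref{eq:root} has
$\ga^\vee=e_i+e_j$ with $i,j\in Z$ and $\la_i+\la_j=1$, where $i=j$ is
allowed only in type $B$. This contradicts the bounds just stated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}
Divide each level according to the parity of $\nu_i$, and call the nonempty
pieces \emph{strings}. By \eqref{eq:sym} and Lemma \ref{lem:gaps}(a), $\nu$
takes the values $k-1,k-3,\dots,1-k$ on a string of size $k$. So on a string
of level $r$, the values of $\la$ form a progression of step $1$ centered at
$r/2$, and $\ka$ takes the same values in the opposite order.

Suppose $Z\ne\emptyset$. On a string of level $1$ and size at least $2$,
$\la$ would take the value $0$ or both values $\pm\frac12$. Regularity
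forbids this, with the help of Lemma \ref{lem:gaps}(c) in type $D$. So level
$1$ is empty, or consists of one index $j$ with $\la_j=\ka_j=\frac12$. In
type $B$ it is empty, again by (c). The second alternative in Lemma
\ref{lem:gaps}(b) can therefore occur only for $\la_i=\frac32$.

Put $Z'=Z\cup\{j\}$ if this index $j$ exists and $\la$ takes the value
$\frac32$ on $Z$; in that case $\{j\}$ is no longer counted as a string. In
all other cases put $Z'=Z$. By Lemma \ref{lem:gaps}(b) and (c), the parameter
on $Z'$ is as described in the theorem, with $\delta=|Z'|-|Z|$. Let $M$ have
one general linear factor for each string, and the factor $\fg'$ on the
coordinates $Z'$.

It remains to show that $(\la,\ka)$ is adapted to $M$. On the integral roots
of $M$, the signs of $\la$ and $\ka$ are opposite. This is clear for roots
orthogonal to $\mu$. The others are $\pm e_j\pm e_i$ with
$\la_j=\ka_j=\frac12$ and $\la_i=-\ka_i\ge\frac32$, because $2e_j$ is not
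integral in type $C$; for these the signs are decided by the $i$th
coordinate. So we need only show that every $\ga\in N$ is a root of $M$.

Let $\mathcal E$ be the set of the $e_i$ in type $A$, and of the $\pm e_i$
otherwise. Then $\ga$ is a positive multiple of $\ep-\ep'$, where
$\ep,\ep'\in\mathcal E$ and
\begin{equation}\label{eq:inversion}
\ip\la\ep-\ip\la{\ep'}\in\bZ_{>0},\qquad \ip\ka\ep<\ip\ka{\ep'} .
\end{equation}
Partition $\mathcal E$ into the strings, their negatives (outside type $A$),
and the two sets $\{\pm e_i: i\in Z',\ \la_i\in\bZ\}$ and
$\{\pm e_i: i\in Z',\ \la_i\notin\bZ\}$. On each part $\la$ and $\ka$ have
the same set of values. This set is a progression of step $1$, except that it
may skip $0$ in types $B$ and $C$, where $0$ is not a value of $\la$ at all.
By regularity, different parts have no value in common, except that in type
$D$ a string and its negative may share the endpoint $0$.

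Consequently, if two different parts have values in the same class modulo
$\bZ$, all the values of one are greater than or equal to all the values of
the other. By \eqref{eq:inversion}, $\ep$ and $\ep'$ must lie in the same
part. Hence $\ga$ is a root of $M$. \qed

\section{A Vanishing Result}\label{sec:vanish}

Here $G$ is of any type. Fix a dominant $\tau\in\Lambda$. Let $X$ be a module
of finite length such that $D^2=0$ on the finite dimensional space
$\Hom_K(V_\tau,X\otimes S)$, and write $h(X)$ for the cohomology of $D$ on
this space. The space is an exact functor of $X$. So if
$0\to X'\to X\to X''\to0$ is exact and $h(X)=0$, the connecting map is an
isomorphism $h(X'')\cong h(X')$. If $X$ is unitary, then $D$ is self-adjoint
with square zero, hence zero, and
\begin{equation}\label{eq:hunitary}
\dim h(X)=2^{[l/2]}\,[X\otimes V_\rho:V_\tau].
\end{equation}

\begin{lemma}\label{lem:vanish}
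Let $\la,\ka$ be real, with $\|\mu\|^2+\|\nu\|^2=\|\tau+\rho\|^2$. If
$\nu\ne0$, then $h(X(\la,\ka))=0$.
\end{lemma}

\begin{proof}
Replace $\nu$ by $t\nu$ and keep $\mu$ fixed. In the compact picture, the
resulting principal series are realized on one $K$-module, and the action of
the Lie algebra is polynomial in $t$. We obtain a polynomial family of
operators $D_t$ on $\Hom_K(V_\tau,X(\la,\ka)\otimes S)$, with
$D_t^2=(1-t^2)\|\nu\|^2$ by \eqref{eq:Dsquare}. Differentiating at $t=1$
gives
\[
D\dot D+\dot DD=-2\|\nu\|^2\ne0 .
\]
Hence $\Ker D\subset\im D$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $\pi=J(\la,\ka)$ be unitary and satisfy \eqref{eq:H}, and put
$\tau=\{2\la\}-\rho$. If $(\la,\ka)$ is adapted to some Levi subgroup, then
$[\pi\otimes V_\rho:V_\tau]=1$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:Zh}, $\ka\in W\la$. So $h$ is defined on all the terms of
the resolution in Proposition \ref{prop:BGG}(a), by \eqref{eq:Dsquare}. By
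part (c) of that proposition and regularity, $w\la=\ka$ holds for $w=w'$ and
for no other $w\in W'$. Thus $X^m=X(\ka,\ka)$, while $h(X^i)=0$ for $i<m$ by
Lemma \ref{lem:vanish}. Breaking the resolution into short exact sequences,
we find that $h(\pi)\cong h(X(\ka,\ka))$.

Both of these modules are unitary. By \eqref{eq:hunitary} and the
self-duality of $V_\rho$,
\[
[\pi\otimes V_\rho:V_\tau]=\dim\Hom_K(V_\tau\otimes V_\rho,\,X(\ka,\ka)).
\]
By Frobenius reciprocity, this is the multiplicity of the weight $2\ka$ in
$V_\tau\otimes V_\rho$. Since $2\ka$ is conjugate to the highest weight
$\tau+\rho$, it equals one.
\end{proof}

\begin{remark}
A regular spherical parameter $(\la,-\la)$ is adapted to $G$ itself. So
Proposition \ref{prop:one} also proves Conjecture \ref{conj:one} for the
spherical representations of the exceptional groups.
\end{remark}

\section{Proof of Theorems \ref{thm:ind} and \ref{thm:main}}
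\label{sec:proof}

Let $G$ be classical, and let $\pi=J(\la,\ka)$ be unitary with $2\la$ regular
and integral. By Lemma \ref{lem:dirac}(a), this covers all of $\widehat G^d$.
Put $\tau=\{2\la\}-\rho$.

\subsection{Proof of Theorem \ref{thm:main}}
If $\nu\notin Q$, then $H_D(\pi)=0$ and $[\pi\otimes V_\rho:V_\tau]=0$ by
Lemma \ref{lem:dirac}. If $\nu\in Q$, then Theorem \ref{thm:shape} and
Proposition \ref{prop:one} give
\[
\sum_\eta\,[\pi:V_\eta]\,[V_\eta\otimes V_\rho:V_\tau]
=[\pi\otimes V_\rho:V_\tau]=1 .
\]
By Lemma \ref{lem:dirac}(b), $\pi\in\widehat G^d$, and the nonzero terms of
the sum are those of the spin-lowest $K$-types. So there is exactly one such
$K$-type, and it occurs once. \qed

\subsection{The unipotent factor}
For Theorem \ref{thm:ind} we must also restrict $p$ and $q$. In the next
lemma $\la,\ka,\mu$ refer to the simply connected group $G'$ with Lie algebra
$\fg'$, of rank $n=p+q$.

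\begin{lemma}\label{lem:unip}
Let $J(\la,\ka)$ be a unitary representation of $G'$ with parameter as in
Theorem \ref{thm:shape}, and suppose $p,q\ge1$. Then $q\le p$ in type $B$,
$p\le q$ in type $D$, and $p=1$ in type $C$.
\end{lemma}

\begin{proof}
We saw in Section \ref{sec:classical} that $N$ consists of all the integral
roots of $\fg'$ which are positive on $\la$.

\smallskip
\textbf{Type $B$.} Let $\om$ be $-\frac12$ on the first $p$ coordinates and
$\frac12$ on the others. Then
$\la-\om=(1,\dots,p;\frac12,\dots,q-\frac12)$ is positive on $N$. All
coordinates of $\om$ and $\mu-\om$ are $\pm\frac12$, so \eqref{eq:ineq} gives
$4\ip\la\om\le n$. This reads $q^2\le p^2+p$, whence $q\le p$.

\smallskip
\textbf{Type $D$.} Use the negative of that $\om$. Then
$\la-\om=(0,\dots,p-1;\frac12,\dots,q-\frac12)$ is positive on $N$, and the
coordinates of $\mu-\om$ are again $\pm\frac12$. Now $4\ip\la\om\le n$ reads
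$p(p-1)\le q^2$, whence $p\le q$.

\smallskip
\textbf{Type $C$.} Suppose $p\ge2$. For $\delta=0,1$ put
$\pi_\delta=J(\la,\ka)$ with $\ka=\delta e_1-\la$. We show that neither
module is unitary, by a closer look at the operators of Section
\ref{sec:ineq} for the standard representation $F=\bC^{2n}$.

Tensor the character formula of Proposition \ref{prop:BGG} with $F$. A weight
$\ep$ of $F$ contributes $\sum_{W'}(-1)^{\ell(w)}X(w(\la+\ep),\ka)$, where
$W'=W(\la)$. This is zero if $\la+\ep$ is singular. Otherwise $\la+\ep$ is
positive on $N$, and the sum is $J(\la+\ep,\ka)$. So $F\otimes\pi_\delta$ has
three composition factors,
\[
J(\la+e_p,\ka),\qquad J(\la+e_n,\ka),\qquad
J(\la-e_1,\ka)\cong\pi_{1-\delta}.
\]
By \eqref{eq:left}, the operator $\Omega=\Omega^L+n+\frac12$ acts on them by
$p$, $q+\frac12$ and $0$. Write $\Omega=\Omega^++\Omega^-$, where
\[
\Omega^+=\tfrac12(\Omega^L+\Omega^R)+n+\tfrac12,\qquad
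\Omega^-=\tfrac12(\Omega^L-\Omega^R).
\]
Twisting by the Cartan involution turns $J(\la,\ka)$ into $J(\ka,\la)$, which
is isomorphic to it. So there is a $K$-automorphism $\Theta$ of $\pi_\delta$
interchanging $x^L$ and $x^R$, and $\Theta$ anticommutes with $\Omega^-$.

Write $(1^k)=e_1+\dots+e_k$. Let $\sigma=(1^{\delta+1})$ and
$\CH=\Hom_K(V_\sigma,F\otimes\pi_\delta)$. The module $F\otimes V_\sigma$ is
the sum of three $K$-types, with highest weights
\[
\eta_0=(1^\delta),\qquad \eta_1=\sigma+e_1,\qquad \eta_2=(1^{\delta+2}).
\]
Accordingly $\CH=\CH_0\oplus\CH_1\oplus\CH_2$, with
$\dim\CH_i=[\pi_\delta:V_{\eta_i}]$; in particular $\dim\CH_0=1$. By
\eqref{eq:diag}, $\Omega^+$ acts on these summands by
\[
y_0=n+\tfrac{1-\delta}2,\qquad y_1=-\tfrac12,\qquad y_2=\tfrac{1+\delta}2 .
\]

The first two composition factors have lowest $K$-type $V_\sigma$. Suppose
that the third also contains $V_\sigma$ exactly once. Then $\dim\CH=3$, and
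the eigenvalues of $\Omega$ on $\CH$ are $p$, $q+\frac12$ and $0$. As
$\Omega^-$ has trace zero, $\Omega^+$ has trace $n+\frac12=y_0+y_1+y_2$,
which forces $\dim\CH_1=\dim\CH_2=1$. The supposition holds for $\delta=0$,
since $V_\sigma$ is then the lowest $K$-type of $\pi_1$. The resulting
equality $\dim\CH_2=1$ says that $\pi_0$ contains $V_{(1^2)}$ once, and this
is the supposition for $\delta=1$.

So the $\CH_i$ are lines in both cases. Each is preserved by $\Theta$, so
$\Omega^-$ has zero diagonal entries. Its entries between $\CH_0$ and $\CH_2$
vanish as well, because $V_{\eta_2}$ does not occur in
$\fg'\otimes V_{\eta_0}$. If $\pi_\delta$ were unitary, $\Omega^-$ would be
skew-adjoint, and in an orthonormal basis we would have
\[
\Omega=\begin{pmatrix}y_0&-\bar u&0\\ u&y_1&-\bar v\\ 0&v&y_2\end{pmatrix},
\qquad \det(\Omega-y_2)=(y_0-y_2)|v|^2\ge0 .
\]
But the eigenvalues give
$\det(\Omega-y_2)=-y_2(p-y_2)(q+\frac12-y_2)<0$.
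\end{proof}

\subsection{Proof of Theorem \ref{thm:ind}}
Suppose $H_D(\pi)\ne0$, so that $\nu\in Q$. By Theorem \ref{thm:shape} and
Proposition \ref{prop:BGG}(b),
\[
\pi=\Ind_M^G J_M(\la,\ka),\qquad J_M(\la,\ka)=\chi\otimes\pi_u .
\]
Here $\chi$ is the unitary character, trivial on $A$, whose weight agrees
with $\mu$ on the strings and is zero on $Z'$. The module $\pi_u$ is trivial
on the general linear factors and has parameter \eqref{eq:core} on $\fg'$. If
$\pi$ descends to $SO(n,\bC)$, so do $\chi$ and $\pi_u$.

The involution $w'$ lies in the Weyl group of $M$ and interchanges $\la$ and
$\ka$. So $J_M(\la,\ka)$ has a nondegenerate invariant Hermitian form. The
induced form is definite, since $\pi$ is irreducible and unitary. On the
multiplicity space of $V_\eta$, it is the natural form on
$\Hom_{K\cap M}(V_\eta,J_M(\la,\ka))$. Every $(K\cap M)$-type occurs in some
$V_\eta$, so the original form is definite, and $\pi_u$ is unitary.

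The coordinates of $\nu$ are integers and sum to zero on each string. Hence
the restriction of $\nu$ to $Z'$ lies in the root lattice of $\fg'$. In type
$C$ this says that $p-\delta$ is even, so $p\ne1$. Lemma \ref{lem:unip} now
shows that $\pi_u$ is trivial or is in the list of Section \ref{sec:list}.
(In type $B$, $p\ge1$ by Lemma \ref{lem:gaps}(c).) Moreover
$H_D(\pi_u)\ne0$. This is clear if $\pi_u$ is trivial, and otherwise follows
from Proposition \ref{prop:one} and Lemma \ref{lem:dirac}(b) for $G'$.

Conversely, suppose $\pi=\Ind_M^G(\chi\otimes\pi_u)$, where $\chi$ is a
unitary character and $\pi_u$ is any irreducible unitary representation of
$M$ with $H_D(\pi_u)\ne0$. By Frobenius reciprocity, $\pi$ has the same
parameter as $\chi\otimes\pi_u$. The continuous parameter of $\pi_u$ lies in
$Q$ by Lemma \ref{lem:dirac}(a), and that of $\chi$ is purely imaginary.
Their sum $\nu$ is real, so $\nu\in Q$. By Theorem \ref{thm:main} and Lemma
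\ref{lem:dirac}(b), $H_D(\pi)\ne0$. \qed

\begin{thebibliography}{BDW}

\bibitem[B]{B} D.~Barbasch, \emph{The unitary dual for complex classical Lie
groups}, Invent. Math. \textbf{96} (1989), 103--176.

\bibitem[BDW]{BDW} D.~Barbasch, C.-P.~Dong, K.~D.~Wong, \emph{Dirac series
for complex classical Lie groups: A multiplicity-one theorem}, Adv. Math.
\textbf{403} (2022); arXiv:2010.01584.

\bibitem[BP]{BP} D.~Barbasch, P.~Pand\v zi\'c, \emph{Dirac cohomology and
unipotent representations of complex groups}, Contemp. Math. \textbf{546},
Amer. Math. Soc., 2011, 1--22.

\bibitem[BPT]{BPT} D.~Barbasch, P.~Pand\v zi\'c, P.~Trapa, \emph{Dirac index
and twisted characters}, arXiv:1606.05425.

\bibitem[BW]{BW} D.~Barbasch, K.~D.~Wong, \emph{Dirac series for complex
$E_8$}, arXiv:2305.03254.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, \emph{Tensor products of finite
and infinite dimensional representations of semisimple Lie algebras},
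Compositio Math. \textbf{41} (1980), 245--285.

\bibitem[C]{C} K.~Y.~Chan, \emph{A vanishing theorem for Dirac cohomology of
standard modules}, arXiv:1610.00137.

\bibitem[DD]{DD} J.~Ding, C.-P.~Dong, \emph{Unitary representations with
Dirac cohomology: a finiteness result for complex Lie groups}, Forum Math.
\textbf{32} (2020), 941--964.

\bibitem[D1]{D1} C.-P.~Dong, \emph{On the Dirac cohomology of complex Lie
group representations}, Transform. Groups \textbf{18} (2013), 61--79;
erratum, 595--597.

\bibitem[D2]{D2} C.-P.~Dong, \emph{Unitary representations with non-zero
Dirac cohomology for complex $E_6$}, Forum Math. \textbf{31} (2019), 69--82.

\bibitem[DW]{DW} C.-P.~Dong, K.~D.~Wong, \emph{Dirac series for complex
$E_7$}, arXiv:2110.00694.

\bibitem[GJ]{GJ} O.~Gabber, A.~Joseph, \emph{On the
Bernstein--Gelfand--Gelfand resolution and the Duflo sum formula}, Compositio
Math. \textbf{43} (1981), 107--131.

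\bibitem[HP]{HP} J.-S.~Huang, P.~Pand\v zi\'c, \emph{Dirac cohomology,
unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math.
Soc. \textbf{15} (2002), 185--202.

\bibitem[HW]{HW} J.-S.~Huang, K.~D.~Wong, \emph{A Casselman--Osborne theorem
for rational Cherednik algebras}, arXiv:1511.07965.

\bibitem[H]{H} J.~E.~Humphreys, \emph{Representations of semisimple Lie
algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94},
Amer. Math. Soc., 2008.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher
Lie-Algebren}, Springer, 1983.

\bibitem[P1]{P1} R.~Parthasarathy, \emph{Dirac operator and the discrete
series}, Ann. of Math. \textbf{96} (1972), 1--30.

\bibitem[P2]{P2} R.~Parthasarathy, \emph{Criteria for the unitarizability of
some highest weight modules}, Proc. Indian Acad. Sci. \textbf{89} (1980),
1--24.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan,
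\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben
und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc.
\textbf{3} (1990), 421--445.

\bibitem[V1]{V1} D.~Vogan, \emph{The unitary dual of $GL(n)$ over an
archimedean field}, Invent. Math. \textbf{83} (1986), 449--505.

\bibitem[V2]{V2} D.~Vogan, \emph{Dirac operators and unitary
representations}, lectures at the MIT Lie groups seminar, 1997.

\bibitem[Zh]{Zh} D.~P.~Zhelobenko, \emph{Harmonic analysis on complex
semisimple Lie groups}, Moscow, 1974.

\end{thebibliography}
\end{document}
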